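\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cV}{\mathcal V}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cI}{\mathcal I}
\newcommand{\cG}{\mathcal G}
\newcommand{\sN}{\mathsf N}
\newcommand{\sA}{\mathsf A}
\newcommand{\sM}{\mathsf M}
\newcommand{\be}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\vol}{vol}

\title[Sharp estimate and limit theorem on spheres]{Sharp estimate and non-Gaussian limit theorem for Diophantine approximation on spheres below the Dirichlet exponent}
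\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the rational points $p/q$ of bounded denominator on the sphere $S^d$, $d\ge2$, that satisfy $\|\alpha-p/q\|<cq^{-\tau}$, for $\tau$ in an interval below the Dirichlet exponent $1$. If $\Psi$ is the main term, the error is never of order $\Psi^{1/2}$. Its exact order is $\Psi^{\frac12-\frac1{4d}}$ for even $d$, $\Psi^{\frac12-\frac1{6d}}$ for $d\equiv3,5,7\pmod 8$, and $\Psi^{\frac12+\frac1{2d}}$ for $d\equiv1\pmod8$. The normalized error converges to a non-Gaussian law. We first express the error exponent, unconditionally, through the zeros of $\zeta(s)$ and $L(s,\chi_{-4})$, and then evaluate it using the recent proof of the Riemann hypothesis for these functions. The main tool is the functional equation of the light-cone Eisenstein series, used as a duality for the Siegel transform in $L^1$.
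\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Let $\psi$ be a positive non-increasing function. A theorem of W.~Schmidt \cite{Sch} counts, for almost every $\alpha\in\mathbb R^m$, the solutions of $\|\alpha-\mathbf p/q\|_\infty<\psi(q)$ with bounded denominator. If the expected number $\Psi$ of solutions tends to infinity, the count is
\[
\Psi+O_{\alpha,\varepsilon}(\Psi^{\frac12+\varepsilon}),
\]
as it would be for independent events.

In \emph{intrinsic} Diophantine approximation, both $\alpha$ and its approximants lie on a given variety. The theorems of Dirichlet and Khintchine were proved for spheres by Kleinbock and Merrill \cite{KM}, and for quadrics by Fishman, Kleinbock, Merrill and Simmons \cite{FKMS}. At the Dirichlet exponent on spheres, Alam and Ghosh \cite{AG} found the asymptotic number of approximants, and Ouaggag \cite{O1} added a power saving. Extreme value laws were obtained recently by Gorodnik and Ouaggag \cite{GO}.

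Let $d\ge2$ and let $\psi:(0,\infty)\to(0,\infty)$ be non-increasing. For $\alpha\in S^d$ we consider the counting function
\[
\sN_{T,\psi}(\alpha):=\Big|\Big\{\tfrac pq\in S^d \text{ in lowest terms}:\ 1\le q\le e^T,\ \big\|\alpha-\tfrac pq\big\|<\psi(q)\Big\}\Big|,
\]
where $\|\cdot\|$ is the Euclidean norm. Its main term is
\[
\Psi_T:=\omega\int_0^{e^T}q^{d-1}\,\mu_{S^d}\big(\{u:\|u-\alpha\|<\psi(q)\}\big)\,dq .
\]
Here $\mu_{S^d}$ is the invariant probability measure and $\omega>0$ is the constant in the mean value formula \eqref{siegel}. The two results closest to ours are the following.

\begin{thm}[Kelmer and Yu, {\cite[Theorem 1.9]{KY2}}]
Let $d\not\equiv1\pmod 8$, and suppose that $\psi(q)\to0$ and $J_T:=\sum_{q<e^T}q^{d-1}\psi(q)^d\to\infty$. For almost every $\alpha$, the number of solutions with $q<e^T$ is
\[
C_dJ_T+O\Big(J_T^{\frac{d+3}{d+4}}\log J_T+\sum_{q<e^T}q^{d-1}\psi(q)^{d+2}\Big).
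\]
\end{thm}

\begin{thm}[Ouaggag, \cite{O2}]\label{thm:O}
Let $d\ge3$ and $\psi(q)=c/q$. For almost every $\alpha$, the number of solutions $(p,q)$, not necessarily reduced, with $q<\cosh T$ is $C_{c,d}T+O(T^{1/2+\varepsilon})$. The error, divided by $T^{1/2}$, converges in distribution to a (possibly degenerate) normal law.
\end{thm}

These results suggest that the square root is the true order of the error for every $\psi$, and that the fluctuations are Gaussian. We show that both expectations fail as soon as the exponent drops below the Dirichlet exponent, and we determine what replaces them.

\subsection{First main result: The error exponent for the counting function $\sN_{T,\psi}$}

We call $d$ \emph{exceptional} if $d\equiv1\pmod8$. Put
\[
\kappa:=\begin{cases}2,&d\text{ even},\\3,&d\text{ odd},\end{cases}\qquad
L(s):=\begin{cases}L(s,\chi_{-4}),&d\equiv2\pmod4,\\ \zeta(s),&\text{otherwise}.\end{cases}
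\]
Let $L_*:=\zeta L$ if $d=2$, and $L_*:=L$ if $d\ge3$. Let $\Theta\in[\frac12,1]$ be the supremum of the real parts of the zeros of $L_*$. We define
\[
\eta_0:=\frac{1-\Theta}{\kappa-1},\qquad
\sigma_*:=\begin{cases}\frac d2-\min\big(\frac1{2\kappa},\eta_0\big),&d\text{ not exceptional},\\[2pt] \frac{d+1}2,&d\text{ exceptional},\end{cases}
\qquad \beta:=\frac{\sigma_*}d .
\]

\begin{thm}[first main result]\label{thm:1}
Let $d\ge2$. There is $\tau_0=\tau_0(d)\in(\frac12,1)$ with the following properties.
\begin{enumerate}
\item[(i)] Let $\psi$ be non-increasing with $\psi(q)\ll q^{-\tau_0}$. For all $T\ge1$ and $\varepsilon>0$,
\[
\int_{S^d}|\sN_{T,\psi}-\Psi_T|\,d\mu_{S^d}\ll_{\psi,\varepsilon}T\,(1+\Psi_T)^{\beta+\varepsilon}.
\]
For almost every $\alpha$, the estimate
\[
\sN_{T,\psi}(\alpha)=\Psi_T+O_{\alpha,\psi,\varepsilon}\big(T^{2+\varepsilon}(1+\Psi_T)^{\beta+\varepsilon}\big)
\]
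holds for all integers $T\ge1$, and for all real $T\geq 1$ outside a set of finite measure.
\item[(ii)] If $\psi(q)=cq^{-\tau}$ with $c>0$ and $\tau_0\le\tau<1$, then
\[
\limsup_{T\to\infty}\frac{\log\int_{S^d}|\sN_{T,\psi}-\Psi_T|\,d\mu_{S^d}}{\log\Psi_T}=\beta .
\]
\end{enumerate}
\end{thm}

The proof uses no information about $\Theta$. Alp\"oge, with Claude, has recently proved that every zero of every Dirichlet $L$-function in $0<\re s<1$ has real part $\frac12$. The proof is formalized in Lean; see \cite[Theorem 1.1]{Ba} for an exposition and \cite[Theorem 1.1]{Liu} for a written version. Thus $\Theta=\frac12$, and
\begin{equation}\label{beta}
\beta=\begin{cases}\frac12-\frac1{4d},&d\text{ even},\\[2pt] \frac12-\frac1{6d},&d\equiv3,5,7\pmod8,\\[2pt] \frac12+\frac1{2d},&d\equiv1\pmod8.\end{cases}
\end{equation}
For instance, $\beta=\frac38$ on $S^2$ and $\beta=\frac49$ on $S^3$.

\begin{remark} We add some comments on Theorem \ref{thm:1}.
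\begin{enumerate}
\item For non-exceptional $d$, the value \eqref{beta} needs only
\begin{equation}\label{Z}
\Theta<\tfrac34\ \ (d\text{ even}),\qquad\Theta<\tfrac23\ \ (d\text{ odd}),
\end{equation}
that is, $\eta_0>\frac1{2\kappa}$. Some input of this kind is necessary: by (ii), a power saving over $\Psi_T^{1/2}$ is equivalent to $\Theta<1$.
\item Kelmer and Yu \cite[Theorem 1.6]{KY1} related zero-free half-planes to the smoothed count of \emph{all} rational points on $S^d$. The numbers $\frac1{4d}$ and $\frac1{6d}$ have no counterpart there, since they come from the boundary of the approximation domain. The pole responsible for the exceptional dimensions was found in \cite{KY1}, and its effect on the variance for a random lattice was noted in \cite{KY2}.
\item The theorem has two limitations. We do not reach all $\tau\in(0,1)$: the number $\tau_0$ comes from the rate of equidistribution of spherical averages. We also do not prove the almost sure estimate for every real $T$.
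\end{enumerate}
\end{remark}

\paragraph{\textbf{Outline of Section \ref{sec:2}}}
As in \cite{KM,AG,O2}, the error is a centered Siegel transform $\theta f$ on a compact orbit in the space of orthogonal lattices. Effective equidistribution replaces the orbit by a random lattice. The usual next step is a second moment estimate, which leads to the square root of the volume. We use instead an identity $\theta f=\sum_j\theta_j\cT_jf$, where the $\cT_j$ are scattering operators. For a large domain, most of the $L^2$-mass of $\cT_jf$ lies near the vertex of the cone, where a typical lattice has no points. We estimate that part by the first moment, and only the rest by the second moment. On functions with rotational symmetry, $\cT_j$ is an explicit Mellin multiplier in two variables, and the size of the rest is found by shifting contours.

\subsection{Second main result: Limit distribution of the counting function $\sN_{T,\psi}$}

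\begin{thm}[second main result]\label{thm:2}
Let $d\ge2$ and $\psi(q)=cq^{-\tau}$ with $c>0$ and $\tau_0\le\tau<1$. Let $\beta$ be given by \eqref{beta}. As $T\to\infty$, the random variables
\[
\frac{\sN_{T,\psi}-\Psi_T}{\Psi_T^{\beta}}
\]
on $(S^d,\mu_{S^d})$ converge in distribution to a random variable $Z$ with $\mathbb E|Z|^{1/(1-\beta)}=\infty$. In particular, $Z$ is neither constant nor Gaussian.

If $d$ is not exceptional, then $Z$ has no atoms and
\[
\mathbb P(|Z|>x)\asymp x^{-1/(1-\beta)}\qquad(x\to\infty).
\]
In this case $\limsup_{T\in\mathbb N}|\sN_{T,\psi}(\alpha)-\Psi_T|/\Psi_T^\beta>0$ for almost every $\alpha$.
\end{thm}

\begin{remark}
For non-exceptional $d$, the only information on zeros that we use is \eqref{Z}, and $Z$ is a constant multiple of the random series \eqref{series}. For exceptional $d$ we use none.
\end{remark}

\paragraph{\textbf{Outline of Section \ref{sec:3}}}
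We show that only the curved part of the boundary contributes, and we compute its image under $\cT_j$ asymptotically. This expands the error as an oscillating sum over the lattice, like the formulas of Voronoi and Hardy in the divisor and circle problems. The phases of distinct lattice vectors become independent, and the limit law follows. This passage from an oscillating sum to a random series follows Heath-Brown \cite{HB}, Bleher \cite{Bl}, and Dolgopyat and Fayad \cite{DF}.

\section{Sharp estimate for counting Diophantine approximations on spheres}\label{sec:2}

\subsection{Diophantine approximation and the space of lattices}

Put $(v,w):=v_{d+2}w_{d+2}-\sum_{i\le d+1}v_iw_i$ and $\cV:=\{v\in\mathbb R^{d+2}:(v,v)=0,\ v_{d+2}>0\}$. Let $G=\mathrm{SO}(d+1,1)^\circ$, $K=\mathrm{SO}(d+1)$ and $\Gamma=G\cap \mathrm{SL}_{d+2}(\mathbb Z)$. The spaces $\cX=G/\Gamma$ and $\cY=K\Gamma/\Gamma$ carry their invariant probability measures.

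We write $v=r(u,1)$ with $r>0$ and $u\in S^d$, and use the $G$-invariant measure $dv=r^{d-1}dr\,d\mu_{S^d}(u)$. Let $\Lambda$ be the set of primitive integer vectors in $\cV$. The Siegel transform $\widehat f(g\Gamma):=\sum_{v\in\Lambda}f(gv)$ satisfies
\begin{equation}\label{siegel}
\int_\cX\widehat f\,d\mu_\cX=\omega\int_\cV f\,dv\qquad(f\in L^1(\cV)),
\end{equation}
see \cite[Theorem 1.1]{KY2}. We put $\theta f:=\widehat f-\omega\int f\,dv$.

For distinct $v,v'\in g\Lambda$ the number $(v,v')$ is a positive integer, so
\begin{equation}\label{sep}
rr'\|u-u'\|^2\ge2 .
\end{equation}
Hence $g\Lambda$ has $O(B^d)$ points with $r\le B$ for $B\ge1$, and at most one point with $r\le\frac12$.

We also use the coordinates
\[
y:=v_{d+2}+v_{d+1},\qquad \mathbf x:=(v_1,\dots,v_d)/y,\qquad \xi:=\|\mathbf x\|^2 .
\]
With $u_0=(0,\dots,0,1)$ we have $r=y(1+\xi)/2$ and $\|u-u_0\|^2=4\xi/(1+\xi)$. A function of $(y,\xi)$ is called \emph{zonal}. On zonal functions $dv$ is a constant multiple of $y^d\xi^{d/2}\frac{dy}y\frac{d\xi}\xi$. Let $a_t\in G$ be the hyperbolic rotation of the last two coordinates that acts by $a_t(y,\xi)=(e^{-t}y,e^{2t}\xi)$. The dilation $v\mapsto Rv$ acts by $(y,\xi)\mapsto(Ry,\xi)$.

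A \emph{lower set} is a subset of $(0,\infty)^2$ that is stable under decreasing $y$ or $\xi$. Since $r$ increases with both coordinates, the domain
\[
E_T:=\{v:\ r\le e^T,\ \|u-u_0\|<\psi(r)\}
\]
is a lower set, up to a null set. For $k\in K$ we have
\begin{equation}\label{dani}
\sN_{T,\psi}(k^{-1}u_0)-\Psi_T=\theta\one_{E_T}(k\Gamma).
\end{equation}

We need effective equidistribution of spherical averages, in the form \cite[Corollary 2.6]{O2}. There are $\delta>0$ and $l\ge1$ such that
\begin{equation}\label{equi}
\int_\cY\varphi\circ a_t\,d\mu_\cY=\int_\cX\varphi\,d\mu_\cX+O(e^{-\delta t}\|\varphi\|_{C^l})\qquad(t\ge0,\ \varphi\in C_c^\infty(\cX)).
\end{equation}
This standard consequence of exponential mixing holds in every dimension.

\begin{prop}\label{transfer}
There is $A_0>0$ with the following property. Let $B\ge2$, let $\cD\subset(0,B]^2$ be a lower set, and let $W:(0,\infty)\to[0,1]$ be smooth and supported in $[1/B,B]$, with $|\xi W'(\xi)|\le B$. Put $f=W(\xi)\one_\cD$. For $t\ge0$ and every $1$-Lipschitz function $F:\mathbb R\to\mathbb R$,
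\[
\int_\cY F(\theta f\circ a_t)\,d\mu_\cY=\int_\cX F(\theta f)\,d\mu_\cX+O(1+B^{A_0}e^{-\delta t}).
\]
\end{prop}

\begin{proof}
We may assume $F(0)=0$. Let $\epsilon$ be a small constant times $B^{-2-2d}$, and let $g$ lie in the symmetric $\epsilon$-ball about the identity. Then $g$ changes $\log r$ and $u$ by $O(\epsilon)$. On $\frac1{2B}\le\xi\le2B$ it therefore changes $\log y$ and $\log\xi$ by at most $\epsilon'=O(\epsilon B)$. Let $\cD^\pm$ be obtained from $\cD$ by multiplying both coordinates by $e^{\pm\epsilon'}$. Then
\[
|f(gv)-f(v)|\le h(v),\qquad h:=\one_{\cD^+\setminus\cD^-}+B\epsilon'\one_{(0,2B]^2}.
\]
Since $\vol\cD^\pm=e^{\pm3d\epsilon'/2}\vol\cD$, we have $\int h\,dv\ll1$.

By \eqref{sep}, both $\varphi:=F(\theta f)$ and $\widehat h$ are $O(B^{2d})$. Let $\varphi^\sharp$ and $\widehat h^\sharp$ be their convolutions with a smooth bump of mass one on the $\epsilon$-ball. These have $C^l$-norm $O(\epsilon^{-l}B^{2d})$. They satisfy \eqref{equi}: cut $\varphi$ and $\widehat h$ off to a compact set before convolving, and let that set exhaust $\cX$. Finally, $|\varphi(x)-\varphi(gx)|\le\widehat h(gx)$ gives $|\varphi-\varphi^\sharp|\le\widehat h^\sharp$. The claim follows from \eqref{equi} and \eqref{siegel}.
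\end{proof}

\subsection{A duality for the Siegel transform}

Let $\Lambda_2$ be the set of vectors in $\Lambda$ with all coordinates odd, and let $\Lambda_1=\Lambda\setminus\Lambda_2$. The set $\Lambda_2$ is empty unless $8\mid d$. The indices $i,j,l$ run over the non-empty sets among these. Each $\Lambda_j$ is a union of $\Gamma$-orbits, and has its own mean value constant $\omega_j>0$ and centered transform $\theta_j$. Thus $\theta=\sum_j\theta_j$.

\subsubsection{The scattering matrix}
For $\re s>d$ let $E_i(s,g):=\sum_{v\in\Lambda_i}r(gv)^{-s}$. The constant term of $E_i$ at the cusp $\be\in\Lambda_j$ has the form
\[
\delta_{ij}\,r(g\be)^{-s}+\varphi_{ij}(s)\,r(g\be)^{s-d}.
\]
By the general theory of Eisenstein series \cite{La}, $\varphi_{ij}$ is meromorphic, and it is holomorphic and bounded on $\re s=\frac d2$. The next lemma extends the constant term formula of \cite[Theorem 1.1]{KY1} to both sets $\Lambda_i$ and all cusps. We abbreviate
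\[
\varsigma:=s-\tfrac d2,\qquad\nu:=\kappa-1 .
\]

\begin{lem}\label{constant}
The function $\varphi_{ij}$ does not depend on the choice of $\be\in\Lambda_j$, and
\begin{equation}\label{phi}
\varphi_{ij}(s)=\epsilon_{ij}(s)\,\frac{\Gamma(\varsigma)}{\Gamma(s)}\,\frac{\zeta(s-d+1)}{\zeta(s)}\,\frac{L(\nu\varsigma)}{L(1+\nu\varsigma)} .
\end{equation}
Here $\epsilon_{ij}$ is a real rational function of $2^{-s}$ with no poles in $\re s>\frac{d-1}2$.
\end{lem}

\begin{proof}
Choose an integer vector $\be'$ with $(\be,\be')=1$. Then $\mathbb Z^{d+2}=\sM\oplus\mathbb Z\be\oplus\mathbb Z\be'$, where the orthogonal complement $\sM$ is unimodular and positive definite for $|x|^2:=-(x,x)$. If $j=1$, then $\sM$ is odd and we can arrange $\iota:=(\be',\be')=0$. If $j=2$, then $\be$ is characteristic, $\sM$ is even, and we can arrange $\iota=1$. In either case the genus of $\sM$ is determined by $d$ and $j$.

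A vector $v=x+n\be+m\be'$ with $m\ge1$ lies in $\cV$ exactly when $|x|^2=2mn+\iota m^2$. Write
\[
g^{-1}(0,\dots,0,1)=Y^{-1}\Big(\be'+x_0+\tfrac12(Y^2+|x_0|^2-\iota)\,\be\Big),\qquad x_0\in\sM\otimes\mathbb R .
\]
Then $r(g\be)=1/Y$ and $r(gv)=\frac m{2Y}(Y^2+|x_0-x/m|^2)$. Averaging over $x_0$ gives
\[
\varphi_{ij}(s)=2^s\pi^{d/2}\frac{\Gamma(\varsigma)}{\Gamma(s)}\sum_{m\ge1}\rho(m)\,m^{d-s},
\]
where $\rho(m)$ is the density of those $x\in\sM$ for which the null vector determined by $(x,m)$ lies in $\Lambda_i$. This is a product of $p$-adic densities, each depending only on the genus and on the power of $p$ in $m$. So the series has an Euler product and does not depend on $\be$.

Let $p$ be odd. Primitivity contributes the factor $1-p^{-s}$. Without it, the condition is $p^a\mid|x|^2$, where $p^a\,\|\,m$. This has density $p^{-a}\sum_{k\le a}\mathfrak g(p^k)$, where
\[
\mathfrak g(q)=\sum_{h\in(\mathbb Z/q)^\times}\Big(\frac1q\sum_{x\bmod q}e^{2\pi ihx^2/q}\Big)^d .
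\]
By the evaluation of Gauss sums, $\mathfrak g(q)/(|(\mathbb Z/q)^\times|\,q^{-d/2})$ equals $\chi_{-4}(q)^{d/2}$ for even $d$, and equals the indicator of the squares for odd $d$. The local factor is therefore the Euler factor at $p$ of the two quotients of $L$-functions in \eqref{phi}.

Let $p=2$. For $C\in\sM/2\sM$ let $\pi_C(k)$ be the density of $\{x\in C:2^k\mid|x|^2\}$. The local conditions are that $n$ be integral and that $v$ lie in certain classes modulo $2$. For $2^a\,\|\,m$ with $a\ge2$, the local density is thus a fixed linear combination of the numbers $\pi_C(a+1)$ and $\pi_C(a+2)$. For $k\ge3$, Hensel's lemma gives $\pi_C(k)=2^{3-k}\pi_C(3)$ if $C\ne2\sM$, while $\pi_{2\sM}(k)=2^{-d}\sum_C\pi_C(k-2)$. Hence the local factor is a Laurent polynomial in $2^{-s}$ divided by $(1-2^{d-1-s})(1-2^{d-2s})$.

We obtain \eqref{phi}, with the poles of $\epsilon_{ij}$ confined to $\re s\in\{0,\frac d2-\frac1\nu,\frac d2\}$. Poles on the last line would recur periodically. But $\varphi_{ij}$ is holomorphic on that line, and the other factors in \eqref{phi} are finite and non-zero at its non-real points. So there are no such poles.
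\end{proof}

Summing the functional equation of the full scattering matrix over the cusps in each $\Lambda_i$, and using the first assertion of the lemma, we get
\begin{equation}\label{fe}
\sum_j\varphi_{ij}(s)\,\varphi_{jl}(d-s)=\delta_{il}.
\end{equation}
If $d$ is not exceptional, no $\varphi_{ij}$ has a pole in $(\frac d2,d)$. For $8\nmid d$ this is \cite[Theorem 1.2]{KY1}. For $8\mid d$, the only candidate in \eqref{phi} is $s=\frac d2+1$, and it is cancelled by $\zeta(2-\frac d2)=0$. If $d$ is exceptional there is exactly one such pole, at $\sigma_*=\frac{d+1}2$, again by \cite[Theorem 1.2]{KY1}.

\subsubsection{Moment formulas and duality}
For $f\in C_c^\infty(\cV)$ let $f_s(v):=\int_0^\infty f(\lambda v)\lambda^{s-1}d\lambda$. For a spherical harmonic $Y_n$ of degree $n$ put
\[
P(s)\big[r^{-s}Y_n(u)\big]:=P_n(s)\,r^{s-d}Y_n(u),\qquad P_n(s):=\prod_{k=0}^{n-1}\frac{d-s+k}{s+k}.
\]
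The scattering operators
\[
\cT_{ij}f:=\frac1{2\pi i}\int_{(d/2)}\varphi_{ij}(s)\,P(s)f_s\,ds,\qquad\cT_j:=\sum_i\cT_{ij},
\]
are bounded on $L^2(\cV)$. We use the inner product formula of Kelmer and Yu, summed over the cusps in $\Lambda_i$ and $\Lambda_j$.

\begin{thm}[{\cite[Theorems 1.1 and 2.3]{KY2}}]
Let $f,h\in C_c^\infty(\cV)$. If $d$ is not exceptional, then
\begin{equation}\label{ip}
\langle\theta_if,\theta_jh\rangle_{\cX}=\omega_j\langle\delta_{ij}f+\cT_{ij}f,h\rangle_\cV .
\end{equation}
If $d$ is exceptional, then for a constant $c_*>0$,
\begin{equation}\label{ipx}
\langle\theta f,\theta h\rangle_\cX=c_*\sum_{n\ge0}P_n(\sigma_*)\langle\Pi_nf_{\sigma_*},\Pi_nh_{\sigma_*}\rangle_{S^d}+O(\|f\|_2\|h\|_2).
\end{equation}
Here $\Pi_n$ restricts to $r=1$ and projects onto the harmonics of degree $n$.
\end{thm}

We have $0<P_n(\sigma_*)\le1$ in \eqref{ipx}. By Cauchy--Schwarz and approximation, that formula extends to bounded functions of bounded support, and
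\begin{equation}\label{xbound}
\|\theta f\|_{L^2(\cX)}\ll R^{\sigma_*}+R^{d/2}\qquad\text{if }|f|\le\one_{\{r\le R\}}\quad(d\text{ exceptional}).
\end{equation}
For non-exceptional $d$, \eqref{ip} extends $\theta_j$ to a bounded operator $L^2(\cV)\to L^2(\cX)$, which agrees with the pointwise definition on $L^1\cap L^2$. Put
\[
\|h\|_*:=\|h\one_{\{r\le1\}}\|_1+\|h\one_{\{r>1\}}\|_2 .
\]

\begin{prop}\label{duality}
Let $d$ be non-exceptional. For $f,h\in L^2(\cV)$,
\[
\theta f=\sum_j\theta_j\cT_jf\qquad\text{and}\qquad\|\theta_jh\|_{L^1(\cX)}\ll\|h\|_* .
\]
\end{prop}

\begin{proof}
By \eqref{fe} and $P_n(s)P_n(d-s)=1$, we have $\sum_j\cT_{jl}\cT_j=\mathrm{Id}$ for each $l$. By \eqref{ip}, both sides of the identity then have inner product $\omega_l\langle f+\cT_lf,h\rangle$ with $\theta_lh$. Their difference is itself a sum of functions $\theta_lh$, so it vanishes. For the inequality, apply the mean value formula on $\{r\le1\}$ and the $L^2$-bound on $\{r>1\}$.
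\end{proof}

The identity is a form of the functional equation of the Eisenstein series. Related summation formulas on quadric cones are due to Braverman and Kazhdan \cite{BK} and Getz \cite{Ge}. For us the point is to combine it with the norm $\|\cdot\|_*$.

\subsection{Estimating the first absolute moment}

Until Proposition \ref{block}, $d$ is not exceptional. We write $\jp s:=1+|\im s|$. The \emph{mean square} of a function $D$ on a vertical line is $\limsup_{X\to\infty}\frac1{2X}\int_{|\im s|\le X}|D(s)|^2|ds|$.

\subsubsection{The multiplier}
Put
\[
\Phi_j(s):=2^{d-2s}\frac{\Gamma(s)}{\Gamma(d-s)}\sum_i\varphi_{ij}(s).
\]
Apply the functional equations to $\zeta(s-d+1)$ and $L(\nu\varsigma)$ in \eqref{phi}. This gives $\Phi_j=D_j\,\cG$ with
\begin{align*}
D_j(s)&=C_1B_1^s\sum_i\epsilon_{ij}(s)\;\frac{\zeta(d-s)}{\zeta(s)}\,\frac{L(1-\nu\varsigma)}{L(1+\nu\varsigma)},\\
\cG(s)&=\Gamma(\varsigma)\,\Gamma(1-\nu\varsigma)\cos\frac{\pi(d-s)}2\,\sin\frac{\pi(\nu\varsigma+\mathfrak a)}2 .
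\end{align*}
Here $B_1,C_1>0$, and $\mathfrak a=1$ if $d\equiv2\pmod 4$ and $\mathfrak a=0$ otherwise.

\begin{lem}\label{D}
Let $0<\eta<\eta_0$. Then $\Phi_j$ is holomorphic and of polynomial growth in $\frac d2-\eta\le\re s\le\frac d2$. On the line $\re s=\frac d2-\eta$ the following hold.
\begin{enumerate}
\item[(a)] $\cG(s)\ll\jp s^{(\kappa-2)\eta}$ and $D_j(s)\ll_\varepsilon\jp s^\varepsilon$.
\item[(b)] There are finite sums $D_j^N(s)=\sum_{\ell>0}b_{j,\ell}^N\,\ell^s$ with real coefficients, independent of $\eta$, such that the mean square of $D_j-D_j^N$ tends to $0$ as $N\to\infty$.
\item[(c)] The mean square of $D_j$ is finite, and it is positive for at least one $j$.
\end{enumerate}
\end{lem}

\begin{proof}
In the strip $\frac d2-\eta_0<\re s<\frac d2$ we have $D_j(s)=D_j^\circ(s)/L_*(1+\nu\varsigma)$, where $D_j^\circ$ is an absolutely convergent series $\sum_{\ell>0}c_\ell\ell^s$ with real coefficients. By Littlewood's argument \cite[\S14.2]{Ti}, $1/L_*(w)\ll\jp w^\varepsilon$ in each closed half-plane contained in $\re w>\Theta$. With Stirling's formula, this proves the first assertion and (a).

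Write $1/L_*(w)=\sum\mu_*(n)n^{-w}$, so that $\mu_*(n)\ll n^\varepsilon$. Fix $\re w>\Theta\geq\frac12$. A contour shift gives $1/L_*(w)=\sum\mu_*(n)n^{-w}e^{-n/X}+o(1)$ uniformly for $|\im w|\le X$. By the mean value theorem for Dirichlet series, the mean square of $1/L_*(w)-\sum_{n\le N}\mu_*(n)n^{-w}$ is $O(\sum_{n>N}\mu_*(n)^2n^{-2\re w})$. Truncating $D_j^\circ$ as well, we get (b), and hence the finiteness in (c).

By \eqref{fe}, some $D_j^\circ$ is not identically zero. It is uniformly almost periodic on the line, so $|D_j^\circ|$ has positive mean. Since $L_*$ has finite mean square on every line $\frac12<\re w<1$, Cauchy--Schwarz shows that $D_j$ has positive mean square.
\end{proof}

\subsubsection{Scattering of zonal functions}
For a zonal function $f$ and a function $H(s,z)$ put
\begin{align*}
\cM f(s,z)&:=\iint f(y,\xi)\,y^s\xi^z\,\frac{dy}y\frac{d\xi}\xi,\\
\cI H(y,\xi)&:=\frac1{(2\pi i)^2}\int_{(d/2)}\int_{(d/4)}H(s,z)\,y^{s-d}\xi^{s-z-d/2}\,dz\,ds .
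\end{align*}
Up to constants, these are isometries between the zonal functions in $L^2(\cV)$ and $L^2$ of the \emph{central lines} $\re s=\frac d2$, $\re z=\frac d4$. Let $\gamma(z):=\Gamma(\frac d2-z)/\Gamma(z)$.

\begin{lem}\label{zonal}
For zonal $f\in L^2(\cV)$ we have $\cT_jf=\cI H_{j,f}$, where
\[
H_{j,f}(s,z):=\Phi_j(s)\,\gamma(z)\,\gamma(s-z)\,\cM f(s,z).
\]
\end{lem}

\begin{proof}
By continuity we may take $f\in C_c^\infty((0,\infty)^2)$. Then
\[
f_s=\frac1{2\pi i}\int_{(d/4)}\cM f(s,z)\,y^{-s}\xi^{-z}\,dz .
\]
For $\re s>\frac d2$, the Funk--Hecke formula identifies $P(s)$ with convolution by $\|u-u'\|^{2(s-d)}$ on $S^d$, normalized so that $P(s)r^{-s}=r^{s-d}$. In the coordinates $(y,\mathbf x)$ this reads
\[
P(s)\big[y^{-s}w(\mathbf x)\big]=\frac{2^{d-2s}\,\Gamma(s)}{\pi^{d/2}\,\Gamma(s-\frac d2)}\,y^{s-d}\int_{\mathbb R^d}w(\mathbf x')\,\|\mathbf x-\mathbf x'\|^{2(s-d)}d\mathbf x' .
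\]
For $w=\|\mathbf x\|^{-2z}$ with $\re z=\frac d4$ and $\frac d2<\re s<\frac{3d}4$, the integral converges absolutely. The composition formula for Riesz kernels gives
\[
P(s)\big[y^{-s}\xi^{-z}\big]=2^{d-2s}\frac{\Gamma(s)}{\Gamma(d-s)}\,\gamma(z)\gamma(s-z)\,y^{s-d}\xi^{s-z-d/2}.
\]
Integrate over $z$ and continue analytically to $\re s=\frac d2$.
\end{proof}

Let $0<\eta<\frac12$. We call $H$ \emph{$\eta$-admissible} if it is square-integrable on the central lines, and holomorphic of polynomial growth on the tube
\[
\re z\le\tfrac d4,\qquad\re(s-z)\le\tfrac d4,\qquad\re s\ge\tfrac d2-\eta .
\]
For $\re s=\frac d2-\eta$ put
\[
\mathcal N_\eta H(s):=\int_{(d/4)}|H(s,z)|^2|dz|+\int_{(d/4-\eta)}|H(s,z)|^2|dz| .
\]

\begin{lem}\label{shift}
If $H$ is $\eta$-admissible, then $\displaystyle\|\cI H\|_*^2\ll_\eta\int_{(d/2-\eta)}\mathcal N_\eta H(s)\,|ds|$.
\end{lem}

\begin{proof}
Put $h=\cI H$. Since $\eta<\frac d2$ and $2r=y+y\xi$, Cauchy--Schwarz gives
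\[
\|h\|_*\ll\|r^\eta h\|_2\ll\|(y\xi)^\eta h\|_2+\|y^\eta h\|_2 .
\]
Multiply $H$ by $e^{\epsilon(s^2+z^2)}$ and move $(\re s,\re z)$ to $(\frac d2-\eta,\frac d4)$, respectively to $(\frac d2-\eta,\frac d4-\eta)$. Plancherel's theorem identifies the two squared norms with the two parts of the integral. Let $\epsilon\to0$ and use Fatou's lemma.
\end{proof}

On the lines above, Stirling's formula gives $\gamma(z)\ll\jp z^{d/2-2\re z}$. Hence, for $\eta<\eta_0$,
\begin{multline}\label{N}
\mathcal N_\eta H_{j,f}(s)\ll|D_j(s)|^2\jp s^{2(\kappa-2)\eta}\\
\times\Big(\int_{(d/4)}\jp{s-z}^{4\eta}|\cM f|^2|dz|+\int_{(d/4-\eta)}\jp z^{4\eta}|\cM f|^2|dz|\Big).
\end{multline}
Apart from $|D_j|^2$, the weight here is $O((\jp s+\jp z)^{2\kappa\eta})$. So a shift by $\eta$ costs $\kappa\eta$ derivatives of $f$. An indicator function has almost half a derivative in $L^2$, and this explains the number $\frac1{2\kappa}$.

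Fix a smooth $W_0:(0,\infty)\to[0,1]$ supported in $[e^{-2},e^2]$ such that the functions $W_n(\xi):=W_0(e^{2n}\xi)$ satisfy $\sum_{n\in\mathbb Z}W_n=1$. We also use $W_n$ for real $n$.

\begin{prop}\label{block}
Let $d\ge2$ and $\sigma_*<\sigma\le d$. For all $R>0$ and all lower sets $\cD\subset\{y\le R\}$,
\[
\|\theta(W_0\one_\cD)\|_{L^1(\cX)}\ll_\sigma R^\sigma .
\]
\end{prop}

\begin{proof}
For $R\le1$ use \eqref{siegel}. Let $R\ge1$. If $d$ is exceptional use \eqref{xbound}, and if $d$ is not exceptional and $\eta_0=0$ use \eqref{ip}. Otherwise choose $0<\eta<\min(\frac1{2\kappa},\eta_0)$ with $\frac d2-\eta\le\sigma$.

Write $f=W_0\one_\cD=f_1(\cdot/R)$. Then $\cM f=R^s\cM f_1$, and $H_{j,f}$ is $\eta$-admissible. For $x\in\{\frac d4,\frac d4-\eta\}$, regard $g=y^{d/2-\eta}\xi^xf_1$ as a function of $(\log y,\log\xi)\in\mathbb R^2$. It is bounded and integrable. Every coordinate line crosses the boundary of a lower set at most once, so $\|g(\cdot+h)-g\|_1\ll\|h\|$ uniformly in $\cD$. Hence $\|g(\cdot+h)-g\|_2^2\ll\|h\|$, and $g$ is bounded in the Sobolev space $H^a(\mathbb R^2)$ for each $a<\frac12$.

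The Fourier transform of $g$ is $\cM f_1$ on the lines $\re s=\frac d2-\eta$, $\re z=x$. Since $\kappa\eta<\frac12$, Lemma \ref{D}(a), Lemma \ref{shift} and \eqref{N} give $\|\cT_jf\|_*\ll R^{d/2-\eta}$. Apply Proposition \ref{duality}.
\end{proof}

\subsection{Proof of the estimate for the counting function}

Fix $\tau_0\in(\frac12,1)$ such that
\begin{equation}\label{tau}
\frac1{\tau_0}-1\le\min\Big(\frac{\delta}{2A_0},\frac2{d+2}\Big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:1}(i)]
Split $\one_{E_T}=\sum_nW_n\one_{E_T}$, where $n$ runs over any coset of $\mathbb Z$ in $\mathbb R$. The sum over $n\le0$ is supported where $\psi(r)\gg1$, so $r\ll1$ there. The sum over $n>T$ is supported where $r\le e^T$ and $\|u-u_0\|\ll e^{-T}$. By \eqref{sep}, both sums contribute $O(1)$ to \eqref{dani}.

For $0<n\le T$ let $R_n:=\sup\{y:(y,e^{-2})\in a_nE_T\}$, with $\sup\emptyset=0$. Then $W_n\one_{E_T}=(W_0\one_{\cD_n})\circ a_n$ for the lower set $\cD_n=a_nE_T\cap\big((0,R_n]\times(0,e^2]\big)$. On the support of $W_n\one_{E_T}$ we have $\psi(r)\gg e^{-n}$, so $R_n\ll e^{n(1/\tau_0-1)}$. Propositions \ref{transfer} and \ref{block} and \eqref{tau} give
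\begin{equation}\label{blockY}
\|\theta(W_n\one_{E_T})\|_{L^1(\cY)}\ll_\sigma1+R_n^\sigma\qquad(\sigma_*<\sigma\le d).
\end{equation}
Since $a_nE_T$ contains $(0,R_n)\times(0,e^{-2}]$, we have $R_n^d\ll\Psi_T$. Summing over $n$ proves the mean estimate.

It follows that $T^{-2-\varepsilon}(1+\Psi_T)^{-\beta-\varepsilon}|\sN_{T,\psi}(\alpha)-\Psi_T|$ is summable over $T\in\mathbb N$ and integrable over $[1,\infty)$, for almost every $\alpha$. This gives the almost sure statements.
\end{proof}

\subsubsection{Reduction to dilates of a fixed domain}
From now on $\psi(q)=cq^{-\tau}$ with $\tau_0\le\tau<1$. Put
\[
b:=\frac1{2\tau}\in\big(\tfrac12,1\big),\qquad b':=2b-1,\qquad R:=ce^{(1-\tau)T},\qquad\Omega:=\{y\max(1,\xi)^b<1\}.
\]
The domain $\Omega$ has finite volume because $b>\frac12$. On the support of $W_0$,
\begin{equation}\label{blocks}
a_n(R\Omega)=\{y<Re^{-n}\}\quad(n\ge1),\qquad a_n(R\Omega)=\{y\xi^b<Re^{b'n}\}\quad(n\le-1).
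\end{equation}

\begin{prop}\label{model}
We have $\Psi_T\sim\omega\vol(\Omega)R^d$. There is $\sigma_1<\sigma_*$ such that, for every $1$-Lipschitz function $F$,
\[
\int_{S^d}F(\sN_{T,\psi}-\Psi_T)\,d\mu_{S^d}=\int_\cX F(\theta\one_{R\Omega})\,d\mu_\cX+O(R^{\sigma_1}).
\]
\end{prop}

\begin{proof}
Define $t$ by $2e^{-t}=ce^{-\tau T}$, so that $R\asymp e^{b't}$. A direct computation gives
\[
a_tE_T=\big\{y(1+e^{-2t}\xi)\le R,\quad y\xi^b<R(1+e^{-2t}\xi)^{b-1}\big\}\subset R\Omega .
\]
The first claim follows by dominated convergence.

Let $W=\sum_{|n|\le\log R}W_n$, summed over integers $n$. By \eqref{blocks} we have $R_{t+n}\ll Re^{-b'|n|}$. By the preceding proof, replacing $\one_{E_T}$ by $(W\one_{a_tE_T})\circ a_t$ in \eqref{dani} costs $O(T+R^{(1-b')\sigma})$ in $L^1(\cY)$. By Proposition \ref{block} and the invariance of $\mu_\cX$, replacing $\one_{R\Omega}$ by $W\one_{R\Omega}$ costs $O(R^{(1-b')\sigma})$ in $L^1(\cX)$.

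Proposition \ref{transfer} applies to $W\one_{a_tE_T}$ with $B\asymp R^2$, and its error is $O(1+R^{2A_0}e^{-\delta t})$. Also $\|W\one_{a_tE_T}-W\one_{R\Omega}\|_1\ll R^{d+2}e^{-2t}$. Both are $O(1)$ by \eqref{tau}. It remains to choose $\sigma>\sigma_*$ with $\sigma_1:=(1-b')\sigma<\sigma_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}(ii)]
The upper bound follows from (i). If $d$ is exceptional or $\eta_0>\frac1{2\kappa}$, the lower bound follows from the limit law, which is proved under exactly these assumptions in Section \ref{sec:3}. In the remaining case $\sigma_*=\frac d2-\eta_0$.

Suppose that the lower bound fails. By Proposition \ref{model} there is $0<\sigma<\sigma_*$ with $\|\theta\one_{R\Omega}\|_{L^1(\cX)}\ll R^\sigma$ for $R\ge1$. Choose a non-trivial zero $\rho$ of $L_*$ such that $s_0:=\frac d2+\frac{\rho-1}\nu$ has $\re s_0>\sigma$.

Let $h=h_1(y\sqrt\xi)\,h_2(\xi)$ with real $h_1,h_2\in C_c^\infty(0,\infty)$, and put $I_j(R):=\int h\,\cT_j\one_{R\Omega}\,dv$. The function $\theta_jh$ is bounded, by \eqref{sep}. So \eqref{ip} shows that $I_j(R)\ll R^\sigma$ for $R\ge1$, and $I_j(R)\ll R^d$ for $R\le1$. Hence $\int_0^\infty I_j(R)R^{-s-1}dR$ is holomorphic in $\sigma<\re s<d$.

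We have $\cM\one_{R\Omega}=bR^s/(z(bs-z))$. By Lemma \ref{zonal}, this Mellin transform equals a non-zero constant times $\Phi_j(s)\,\Xi(s)$ on $\re s=\frac d2$, where
\[
\Xi(s):=\widetilde h_1(s)\int_{\mathbb R}\frac{\gamma(z)\gamma(s-z)}{z(bs-z)}\bigg|_{z=s/2+ix}\widetilde h_2(-ix)\,dx,\qquad\widetilde h(w):=\int_0^\infty h(\xi)\,\xi^w\frac{d\xi}\xi .
\]
The function $\Xi$ is holomorphic in $0<\re s<d$. At $s=s_0$ the coefficient of $\widetilde h_2$ is a non-zero continuous function of $x$ of polynomial growth. So we can choose $h_1,h_2$ with $\Xi(s_0)\ne0$.

It follows that $\sum_i\varphi_{ij}$ is holomorphic at $s_0$ for every $j$. On the other hand, $L_*(1-\rho)=0$, so \eqref{phi} gives $\varphi_{jl}(d-s_0)=0$ for all $j,l$. This contradicts \eqref{fe} summed over $i$.
\end{proof}

\section{Limit theorem for counting Diophantine approximations on spheres}\label{sec:3}

By Proposition \ref{model}, it suffices to find the limit $Z_0$ in distribution of $R^{-\sigma_*}\theta\one_{R\Omega}$ on $\cX$. Then $Z=(\omega\vol\Omega)^{-\beta}Z_0$. Until Section \ref{sec:exc}, $d$ is not exceptional and \eqref{Z} holds, so that $\sigma_*=\frac d2-\frac1{2\kappa}$. We fix
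\[
0<\eta_1<\frac1{2\kappa}<\eta_2<\min\Big(\eta_0,\frac1\kappa\Big).
\]

\subsection{Approximation of the counting domain}

We first remove the loss of $R^\varepsilon$ in Proposition \ref{block}. For an $\eta_2$-admissible function $H$ put
\[
[H]^2:=\max_{\eta\in\{\eta_1,\eta_2\}}\ \limsup_{X\to\infty}\frac1X\int_{\substack{\re s=d/2-\eta\\|\im s|\le X}}\jp s^{2-2\kappa\eta}\,\mathcal N_\eta H(s)\,|ds| .
\]

\begin{lem}\label{sharp}
We have $\limsup_{R\to\infty}R^{-\sigma_*}\|\cI(R^sH)\|_*\ll[H]$.
\end{lem}

\begin{proof}
Let $k=R^{1/\kappa}$ and write $H=He^{(s/k)^2}+H(1-e^{(s/k)^2})$. Apply Lemma \ref{shift} with $\eta_2$ to the first part and with $\eta_1$ to the second. Let $m_\eta$ be the integrand in the definition of $[H]$. We find that $\|\cI(R^sH)\|_*^2$ is bounded by a constant times
\[
R^{d-2\eta_2}\!\int\jp s^{2\kappa\eta_2-2}e^{-2(\im s/k)^2}m_{\eta_2}|ds|+R^{d-2\eta_1}\!\int\jp s^{2\kappa\eta_1-2}\min\Big(1,\frac{\jp s}k\Big)^4m_{\eta_1}|ds| .
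\]
We have $2\kappa\eta_1<1<2\kappa\eta_2<2$. Summing over dyadic ranges of $\jp s$, each integral is therefore $\ll([H]^2+o(1))\,k^{2\kappa\eta-1}$ with its own $\eta$. Finally $R^{d-2\eta}k^{2\kappa\eta-1}=R^{2\sigma_*}$.
\end{proof}

The boundary of $\Omega$ has a part $\{y=1,\ \xi<1\}$, which comes from the bound on the denominator, and a curved part $\{y\xi^b=1,\ \xi>1\}$. Only the second contributes.

\begin{prop}\label{curved}
There are $V_m\in C_c^\infty(1,\infty)$ with $0\le V_m\le1$, tending to $1$ pointwise on $(1,\infty)$, such that
\[
\lim_{m\to\infty}\limsup_{R\to\infty}R^{-\sigma_*}\big\|\theta\big((1-V_m(\xi))\one_{R\Omega}\big)\big\|_{L^1(\cX)}=0 .
\]
\end{prop}

\begin{proof}
Let $W\in C_c^\infty(0,\infty)$, let $\varrho(\xi)$ be one of $1$, $\xi^b$, $\max(1,\xi)^b$, and put $f_R=W\one_{\{y\varrho<R\}}$. Then
\[
\cM f_R(s,z)=\frac{R^s}s\int W(\xi)\varrho(\xi)^{-s}\xi^z\frac{d\xi}\xi .
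\]
Plancherel's theorem in $z$ gives, on each of the lines in question,
\[
\int(\jp s+\jp z)^2|\cM f_1|^2|dz|\ll\|W\|_2^2+\jp s^{-2}\|W'\|_2^2 .
\]
The constant depends on $W$ only through a compact interval containing its support. Since $\kappa\eta_2<1$, \eqref{N} and Lemma \ref{D} give $[H_{j,f_1}]\ll\|W\|_2$. By Lemma \ref{sharp} and Proposition \ref{duality},
\begin{equation}\label{piece}
\limsup_{R\to\infty}R^{-\sigma_*}\|\theta f_R\|_{L^1(\cX)}\ll\|W\|_2 .
\end{equation}
Together with \eqref{siegel}, this shows that $\|\theta f_R\|_{L^1(\cX)}\ll_WR^{\sigma_*}$ for all $R>0$. By \eqref{blocks},
\begin{equation}\label{tails}
\|\theta(W_n\one_{R\Omega})\|_{L^1(\cX)}\ll(Re^{-b'|n|})^{\sigma_*}\qquad(n\in\mathbb Z).
\end{equation}

Next we show that
\begin{equation}\label{flat}
\|\theta f_R\|_{L^1(\cX)}=o(R^{\sigma_*})\qquad\text{if }\varrho=1 .
\end{equation}
The norm does not change when $f_R$ is replaced by $f_R\circ a_t$, and
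\[
\cM(f_R\circ a_t)=(Re^t)^s\,e^{-2tz}\,\widetilde W(z)/s .
\]
Fix $t$ and let $H=\Phi_j(s)\gamma(z)\gamma(s-z)e^{-2tz}\widetilde W(z)/s$. The two terms of \eqref{N} give
\[
\jp s^{2-2\kappa\eta}\mathcal N_\eta H(s)\ll_W|D_j(s)|^2\big(e^{-dt}+O_t(\jp s^{-4\eta})\big),
\]
so $[H]\ll_We^{-dt/2}$. Lemma \ref{sharp}, applied with $Re^t$ in place of $R$, bounds the left side of \eqref{piece} by $O_W(e^{(\sigma_*-d/2)t})$. Letting $t\to\infty$ proves \eqref{flat}.

For $m\ge2$ let $\chi_m$ be a smooth function with values in $[0,1]$, equal to $1$ near $\xi=1$ and supported in $|\xi-1|\le\frac1m$. Put $S_m=(1-\chi_m)\sum_{|n|\le m}W_n$ and $V_m=S_m\one_{\{\xi>1\}}$. Then
\[
1-V_m=\sum_{|n|>m}W_n+\chi_m+S_m\one_{\{\xi<1\}} .
\]
Apply \eqref{tails}, \eqref{piece} and \eqref{flat} to the three terms.
\end{proof}

\subsection{An oscillating expansion of the error}

Put
\[
\lambda:=\frac{1-b}b\in(0,1),\qquad\varrho^*(v):=y\,\xi^{1-b},\qquad\sA(v):=y^{-d}\xi^{-d/2}\varrho^*(v)^{\sigma_*}.
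\]
The amplitude $\sA$ is homogeneous of degree $\sigma_*-d\in(-d,-\frac d2)$.

\begin{prop}\label{expansion}
There are real trigonometric polynomials $U_j^N$ on $\mathbb R$, with real non-zero frequencies, that have the following properties.
\begin{enumerate}
\item[(a)] For each $j$ the sequence $(U_j^N)_N$ is Cauchy in mean square. For at least one $j$ its limit is not zero.
\item[(b)] For every $V\in C_c^\infty(1,\infty)$,
\[
\lim_{N\to\infty}\limsup_{R\to\infty}\Big\|R^{-\sigma_*}\cT_j(V\one_{R\Omega})-V(\xi/\lambda^2)\,\sA\;U_j^N\big((R\varrho^*)^{1/\kappa}\big)\Big\|_*=0 .
\]
\end{enumerate}
\end{prop}

\begin{proof}
Write $w=z-bs$. Then $\cM(V\one_{R\Omega})=R^s\widetilde V(w)/s$. Hence $\cT_j(V\one_{R\Omega})=\cI(R^sH_j)$, with
\[
H_j=D_j(s)\,\frac{\cG(s)\gamma(z)\gamma(s-z)}s\,\widetilde V(w).
\]

Let $\chi$ be smooth, equal to $0$ on $(0,1]$ and to $1$ on $[2,\infty)$. For $\phi\in\mathbb R$ put
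\[
J(x):=\chi(x)\,x^{\sigma_*}\cos(x^{1/\kappa}+\phi),\qquad\check J(s):=\int_0^\infty J(x)\,x^{-s-1}dx .
\]
Integration by parts shows that $\check J$ is entire. Recall that $\int_0^\infty\cos(x+\phi)x^{a-1}dx=\Gamma(a)\cos(\frac{\pi a}2+\phi)$ for $0<\re a<1$. The part removed by $\chi$ has a Mellin transform whose continuation decays rapidly in vertical strips. Therefore, in any vertical strip and for $|\im s|\ge1$,
\[
\check J(s)=\kappa\,\Gamma(a)\cos\big(\tfrac{\pi a}2+\phi\big)+O_n(|s|^{-n})\quad\text{for all }n,\qquad a=\kappa(\sigma_*-s).
\]

Let $\im s\to+\infty$ in a vertical strip. By Stirling's formula, each of the two functions
\[
\cG(s)\gamma(bs)\gamma((1-b)s)/s\qquad\text{and}\qquad e^{-i\phi}\check J(s)
\]
has the form $CB^s(-is)^{-\kappa\varsigma-1}(1+O(|s|^{-1}))$, with its own constants $C\ne0$ and $B>0$, independent of $\phi$. We can thus fix $\phi$ and $B_0,C_0>0$ such that the first function is $C_0B_0^s\check J(s)(1+O(|s|^{-1}))$. By conjugation, the same holds as $\im s\to-\infty$.

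For bounded $\re w$, large $|s|$ and $|w|\le|s|^{1/2}$, Stirling's formula also gives
\[
\frac{\gamma(bs+w)\,\gamma((1-b)s-w)}{\gamma(bs)\,\gamma((1-b)s)}=\lambda^{2w}\Big(1+O\Big(\frac{\jp w^2}{|s|}\Big)\Big).
\]
In the remaining range, all quantities are bounded by a power of $\jp w$. So on the lines defining $\mathcal N_{\eta}$, for $\eta\in\{\eta_1,\eta_2\}$, we have
\[
\frac{\cG(s)\gamma(z)\gamma(s-z)}s=C_0B_0^s\check J(s)\lambda^{2w}+O\big(\jp s^{\kappa\eta-2}\jp w^{O(1)}\big),\qquad\check J(s)\ll\jp s^{\kappa\eta-1}.
\]

Put $H_j^N:=C_0B_0^sD_j^N(s)\check J(s)\lambda^{2w}\widetilde V(w)$, which is $\eta_2$-admissible. Since $\widetilde V$ decays rapidly,
\[
\jp s^{2-2\kappa\eta}\mathcal N_\eta(H_j-H_j^N)(s)\ll_V|D_j-D_j^N|^2+|D_j|^2\jp s^{-2}.
\]
By Lemma \ref{D}, $[H_j-H_j^N]\to0$ as $N\to\infty$. By Lemma \ref{sharp}, we may replace $H_j$ by $H_j^N$ in proving (b).

Integrating against $y^{d-s}\xi^{d/2+z-s}\frac{dy}y\frac{d\xi}\xi$, one checks that
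\[
\cI(R^sH_j^N)=C_0\,V(\xi/\lambda^2)\,y^{-d}\xi^{-d/2}\sum_\ell b^N_{j,\ell}\,J(B_0\ell R\varrho^*).
\]
We therefore define
\[
U_j^N(x):=C_0\sum_\ell b_{j,\ell}^N\,(B_0\ell)^{\sigma_*}\cos\big((B_0\ell)^{1/\kappa}x+\phi\big).
\]
The cut-off $\chi$ matters only where $y\ll_{N,V}1/R$. Since $V(\xi/\lambda^2)\sA$ is integrable near the vertex, (b) follows.

The mean square of $U_j^N-U_j^{N'}$ is a fixed positive multiple of the mean square of $D_j^N-D_j^{N'}$ on $\re s=\sigma_*$. The same holds for $U_j^N$ and $D_j^N$. So (a) follows from Lemma \ref{D}(b),(c).
\end{proof}

\subsection{Proof of the limit theorem for the counting function}

Let $\mathbb B$ be the compact dual of the countable group generated by the frequencies of all the $U_j^N$. The real line maps densely into $\mathbb B$, and each $U_j^N$ extends continuously. By Proposition \ref{expansion}(a), $U_j^N\to U_j$ in $L^2(\mathbb B)$. Each $U_j$ has mean zero, and some $U_{j_0}$ is not constant.

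\begin{lem}\label{phases}
Let $v_1,\dots,v_k\in\Lambda$ be distinct, and let $g\in G$ have an absolutely continuous law. As $R\to\infty$, the tuple
\[
\big(g,\ (R\varrho^*(gv_1))^{1/\kappa},\dots,(R\varrho^*(gv_k))^{1/\kappa}\big)\in G\times\mathbb B^k
\]
converges in law to the product of the law of $g$ and Haar measure on $\mathbb B^k$.
\end{lem}

\begin{proof}
By Weyl's criterion and the Riemann--Lebesgue lemma, it suffices to show that $S(g)=\sum_nc_n\varrho^*(gv_n)^{1/\kappa}$ has an absolutely continuous law whenever the real numbers $c_n$ are not all zero. Say $c_1\ne0$.

The function $S$ is real analytic on the set where no $gv_n$ has direction $\pm u_0$. This set is connected, since its complement is a finite union of submanifolds of codimension $d\ge2$. Choose $g_0$ such that $g_0v_1$ has direction $u_0$ and no other $g_0v_n$ has direction $\pm u_0$. Near $g_0$ the terms with $n\ge2$ are smooth. The first term is continuous but not differentiable at $g_0$, because $(\varrho^*)^{1/\kappa}=y^{1/\kappa}\|\mathbf x\|^{2(1-b)/\kappa}$ and $0<2(1-b)/\kappa<1$. So $S$ is not constant. Its gradient is then non-zero almost everywhere, which gives the claim.
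\end{proof}

Put $p_*:=\frac d{d-\sigma_*}=\frac1{1-\beta}\in(1,2)$. Integrating first in $y$, we find
\begin{equation}\label{level}
\vol\{\xi>\lambda^2,\ \sA>x\}=C\,x^{-p_*}\int_{\lambda^2}^\infty\xi^{-p_*\sigma_*(b-1/2)}\frac{d\xi}\xi=C'x^{-p_*},
\end{equation}
with $0<C'<\infty$. So $\min(1,\sA^2)$ is integrable on $\{\xi>\lambda^2\}$. By \eqref{siegel}, the sum of $\sA(v)^2$ over $v\in g\Lambda$ with $\xi(v)>\lambda^2$ is finite for almost every $g$.

Let $g\Gamma$ have law $\mu_\cX$. Given $g\Gamma$, attach independent Haar distributed elements $\vartheta_v\in\mathbb B$ to the vectors $v\in g\Lambda$. We define
\begin{equation}\label{series}
Z_0:=\sum_j\ \sum_{\substack{v\in g\Lambda_j\\ \xi(v)>\lambda^2}}\sA(v)\,U_j(\vartheta_v).
\end{equation}
Given $g\Gamma$, the terms are independent and centered, with summable variances. So the series converges almost surely.

\begin{proof}[Proof of Theorem \ref{thm:2} for non-exceptional $d$]
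\emph{Convergence.} Put
\[
\chi_{m,Y}:=V_m(\xi/\lambda^2)\one_{\{1/Y\le y\le Y\}},\qquad h_{j,R}:=\chi_{m,Y}\,\sA\;U_j^N\big((R\varrho^*)^{1/\kappa}\big).
\]
For fixed $m$, the norm $\|(V_m(\xi/\lambda^2)-\chi_{m,Y})\sA\|_*$ tends to $0$ as $Y\to\infty$. By Propositions \ref{duality}, \ref{curved} and \ref{expansion}, we can make
\[
\limsup_{R\to\infty}\Big\|R^{-\sigma_*}\theta\one_{R\Omega}-\sum_j\theta_jh_{j,R}\Big\|_{L^1(\cX)}
\]
arbitrarily small by choosing first $m$, then $N$, then $Y$ large.

Fix $m,N,Y$. By the Riemann--Lebesgue lemma, $\int h_{j,R}\,dv\to0$. Choose $g$ at random in a fundamental domain for $\Gamma$. While $g$ stays in a compact set, only finitely many $v\in\Lambda$ have $\chi_{m,Y}(gv)\ne0$. The amplitudes are continuous almost everywhere in $g$. So Lemma \ref{phases} shows that $\sum_j\theta_jh_{j,R}$ converges in distribution to
\[
\sum_j\sum_{v\in g\Lambda_j}\chi_{m,Y}(v)\,\sA(v)\,U_j^N(\vartheta_v).
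\]
As $m,N,Y\to\infty$, the conditional variance of the difference between this sum and $Z_0$ tends to $0$ for almost every $g$, by dominated convergence. So the sum tends to $Z_0$ in probability. Hence $R^{-\sigma_*}\theta\one_{R\Omega}$ converges to $Z_0$ in distribution.

\emph{Tails.} Separate the vectors with $\sA(v)>x$ and apply Chebyshev's inequality to the others. By \eqref{siegel} and \eqref{level},
\[
\mathbb P(|Z_0|>x)\ll\vol\{\xi>\lambda^2,\ \sA>x\}+x^{-2}\int_{\xi>\lambda^2,\ \sA\le x}\sA^2\,dv\ll x^{-p_*}.
\]
For large $x$, the set $\{\lambda^2<\xi<1,\ \sA>x\}$ lies in $\{r\le\frac12\}$ and has volume $\asymp x^{-p_*}$. By \eqref{sep} it contains at most one lattice vector. It therefore meets $g\Lambda_{j_0}$ with probability $\asymp x^{-p_*}$. Since $U_{j_0}$ is not constant, there is $\epsilon>0$ with $\mathbb P(|U_{j_0}-a|>\epsilon)\ge\epsilon$ for all $a\in\mathbb R$. Conditioning on $g\Gamma$ and on all the other phases gives $\mathbb P(|Z_0|>\epsilon x)\gg x^{-p_*}$.

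\emph{Atoms.} The directions of $g\Lambda_{j_0}$ are dense in $S^d$, since a lattice acts minimally on the boundary sphere. So, given $g\Gamma$, the series \eqref{series} contains infinitely many independent non-zero multiples of $U_{j_0}$. The product of the largest atoms of its terms is therefore zero. By L\'evy's criterion \cite{Le}, the conditional law has no atoms, and so neither does the law of $Z_0$.

Finally, consider the set of $\alpha$ for which the normalized error tends to $0$ along $T\in\mathbb N$. By Fatou's lemma, its measure is at most $\mathbb P(|Z|\le\epsilon)$ for every $\epsilon>0$. Hence it is a null set.
\end{proof}

\subsection{The exceptional dimensions}\label{sec:exc}

\begin{proof}[Proof of Theorem \ref{thm:2} for exceptional $d$]
Here $\sigma_*=\frac{d+1}2$. Fix $n\in\mathbb Z$ and put $f^{(R)}=R^{-\sigma_*}W_n\one_{R\Omega}$. The homogeneous component $(f^{(R)})_{\sigma_*}$ does not depend on $R$, and $\|f^{(R)}\|_2\to0$. Applying \eqref{ipx} to $f^{(R)}-f^{(R')}$, we see that $\theta f^{(R)}$ converges in $L^2(\cX)$ as $R\to\infty$. By \eqref{xbound}, \eqref{blocks} and invariance, $\|\theta f^{(R)}\|_{L^2(\cX)}\ll e^{-b'|n|d/2}$ for $R\ge1$. Summing over $n$, we find that $R^{-\sigma_*}\theta\one_{R\Omega}$ converges in $L^2(\cX)$ to a function $Z_0$ of mean zero.

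Let $h=\one_{\{r<\epsilon\}}$ with $\epsilon\le\frac12$. By \eqref{sep} and \eqref{siegel}, $\widehat h$ is the indicator function of a set $\mathcal S_\epsilon\subset\cX$ of measure $\omega\epsilon^d/d$. Since $h$ is radial, only the harmonic of degree zero survives in \eqref{ipx}, and its contribution is positive for every $n$. Therefore
\[
\int_{\mathcal S_\epsilon}Z_0\,d\mu_\cX=C\epsilon^{\sigma_*}\qquad\text{with }C>0 .
\]
If $Z_0$ belonged to $L^{1/(1-\beta)}(\cX)$, H\"older's inequality would make this integral $o(\mu_\cX(\mathcal S_\epsilon)^\beta)=o(\epsilon^{\sigma_*})$ as $\epsilon\to0$. So $\mathbb E|Z_0|^{1/(1-\beta)}=\infty$.
\end{proof}

\end{document}
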